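# Rare subtree patterns in size-conditioned Bienaymé trees: compound Poisson limits, sharp error bounds and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count marked fringe subtrees in a Bienaymé tree conditioned to have $n$ vertices. Kortchemski and Vetter proved a Poisson approximation for bounded means and a law of large numbers for divergent means, for microscopic, non-clustering marks and offspring laws attracted to a stable law. We remove the non-clustering assumption: for bounded means all limit laws are explicit compound Poisson laws, and we give necessary and sufficient conditions for both of their conclusions. The stable hypothesis is replaced by a ratio condition on the total progeny, which allows condensation. For a class of critical laws containing the stable domains, we prove a Poisson bound of optimal order for all values of the mean, a compound Poisson approximation and a central limit theorem. Finally, we prove the approximations for leaf-height counts conjectured by Kortchemski and Vetter, with no restriction on the mean.

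## 1 Introduction

The count of a rare pattern in a large random tree can fail to be Poisson for two local reasons. Occurrences may attract each other by being nested, and they may repel each other by taking up room. We show that, for patterns much smaller than the tree, these two effects control the error, and that conditioning on the size adds nothing of larger order.

Fringe subtrees have been studied since Aldous [Ald91], and Janson [Jan16] proved central limit theorems for fixed marks under finite variance. For marks depending on $n$, Cai and Devroye [CD17] obtained Poisson and normal limits for families of trees of a common size, again under finite variance. Berzunza Ojeda, Holmgren and Janson [BHJ26] treated trees with given degrees, with explicit bounds for one prescribed subtree, and deduced results for one prescribed subtree under infinite variance. The result for general marks that we improve is Theorem 1.1 of Kortchemski and Vetter [KV26].

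**Setting.** Let $\mu$ be an offspring distribution with $\mu_0>0$ and $\mu_0+\mu_1<1$, and let $d=\gcd\{j\ge1:\mu_j>0\}$. Let $\mathcal T$ be a $\mu$-Bienaymé tree, put $P(t)=\mathbb P(\mathcal T=t)$, and let $\mathcal T^n$ be $\mathcal T$ conditioned on $|\mathcal T|=n$. We only consider admissible $n$, for which this event has positive probability. They are congruent to $1$ modulo $d$, and all large such integers are admissible.

Let $\mathcal A=\mathcal A_n$ be a nonempty family of finite plane trees with $P(t)>0$, called *marked*. A vertex $v$ of $t$ is marked if its fringe subtree $t_v$ is. Write $N(t)$ for the number of marked vertices of $t$, and
$$N_n=N(\mathcal T^n),\qquad p=\mathbb P(\mathcal T\in\mathcal A),\qquad \lambda=np,\qquad \mathbb P_*=\mathbb P(\,\cdot\mid \mathcal T\in\mathcal A).$$
The dependence on $n$ is usually implicit. We denote by $\mathrm{CP}(\nu_j)$ the law of $\sum_{j\ge1}j\Pi_j$, where the $\Pi_j$ are independent Poisson variables with means $\nu_j$.

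### 1.1 Limit laws for clustered marks

**Assumptions on the marks.** The two hypotheses of [KV26] involve a cutoff $M_n\to\infty$ with $M_n=o(n)$.

> **(M)** $\mathbb EN_n\sim\lambda$, and the expected number of marked fringe subtrees of $\mathcal T^n$ with more than $M_n$ vertices is $o(\lambda)$.
>
> **(C)** Under $\mathbb P_*$, the expected number of marked vertices among the $M_n$ vertices following the root in depth-first order is $o(\lambda)$.

**Assumptions on the offspring law.** Let $X+1$ have law $\mu$.

> **(R)** $\mathbb P(|\mathcal T|=n-m_n)\sim\mathbb P(|\mathcal T|=n)$ whenever $0\le m_n=o(n)$ and $d$ divides $m_n$.
>
> **(H)** $\mathbb EX=0$ and $x\,\mathbb E[X;X>x]=O(\mathbb E[X^2;X\le x])$ as $x\to\infty$.

Every critical law attracted to a stable law of index in $(1,2]$ satisfies (H) [Fel71, XVII.5]. So do laws outside any domain of attraction, such as critical laws with $\mu_j\asymp j^{-1-\alpha}$, $1<\alpha<2$, that oscillate. Lemma 2.3 shows that (H) implies (R).

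Condition (R) holds whenever $\mathbb P(|\mathcal T|=n)$ is regularly varying. This covers subcritical laws with $\mu_j$ regularly varying of index below $-2$ [DDS08], and critical laws with $\mu_j$ regularly varying of index $-2$ [Ber19, KR19].

**Main result.**

**Theorem 1.1.** *Assume (R) and (M).*

*(i) If $\lambda$ is bounded and $\lambda\mathbb P_*(N(\mathcal T)=j)\to q_j$ for every $j\ge1$, then $(q_j)$ is nonincreasing and $N_n$ converges in law to $\mathrm{CP}(q_j-q_{j+1})$.*

*(ii) If $\lambda$ is bounded, then $d_{\rm TV}(N_n,\mathrm{Poisson}(\lambda))\to0$ if and only if $\lambda\mathbb P_*(N(\mathcal T)\ge2)\to0$.*

*(iii) If $\lambda\to\infty$, then $N_n/\lambda\to1$ in probability if and only if $N(\mathcal T)/\lambda\to0$ in $\mathbb P_*$-probability.*

For bounded $\lambda$ the limits $q_j$ always exist along subsequences, so (i) describes every limit law. Assumption (C) implies the conditions in (ii) and (iii), so Theorem 1.1 contains [KV26, Theorem 1.1]. Some assumption like (M) is needed: marking the trees of size $n$ gives $N_n=1$ and, under (H), $\lambda\to0$.

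All three parts follow from one formula, whose validity characterizes (R). Call $(\mathcal A_n)$ *microscopic* if $\max_{t\in\mathcal A_n}|t|=o(n)$.

**Theorem 1.2.** *Condition (R) holds if and only if*
$$-\log\mathbb E\big[u_n^{N_n}\big]\sim x_n:=\lambda(1-u_n)\,\mathbb E_*\big[u_n^{N(\mathcal T)-1}\big]\tag{1.1}$$
*for all microscopic $(\mathcal A_n)$ and all $u_n\in[0,1)$ such that $(x_n)$ is bounded.*

### 1.2 Approximation in the whole range of means

Assume now (H), and define $a_n>0$ by $a_n^2=n\,\mathbb E\min(X^2,a_n|X|)$. In the stable case this is the usual normalization, up to bounded factors. Call $\mathcal A$ *small* if its trees have at most $c_0n$ vertices, where $c_0>0$ is a sufficiently small constant depending only on $\mu$. The two effects mentioned at the start are measured by
$$w=p\,\mathbb E_*|\mathcal T|,\qquad \chi=\mathbb E_*[N(\mathcal T)-1].$$

**Theorem 1.3.** *Assume (H), and let $\mathcal A$ be small.*

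*(i) There is a constant $C$, depending only on $\mu$, such that for every admissible $n$,*
$$d_{\rm TV}\big(N_n,\mathrm{Poisson}(\mathbb EN_n)\big)\le C\min(1,\lambda)\,(w+\chi).$$
*Replacing $\mathbb EN_n$ by $\lambda$ adds at most $C(w+\sqrt p)$ to the bound.*

*(ii) Suppose that $w\to0$ and that the law of $N(\mathcal T)$ under $\mathbb P_*$ converges, together with its mean, to a nonincreasing law $(\varrho_j)_{j\ge1}$ of finite mean with $\gcd\{j:\varrho_j>\varrho_{j+1}\}=1$. Then, whatever the behavior of $\lambda$,*
$$d_{\rm TV}\big(N_n,\mathrm{CP}(\lambda(\varrho_j-\varrho_{j+1}))\big)\to0.$$

The next result does not require $w\to0$. Put
$$W=N(\mathcal T)-p|\mathcal T|,\qquad \Phi(\tau)=n(e^{-ip\tau}-1)+\lambda(1-e^{-i\tau})\,\mathbb E_*e^{i\tau W}.$$

**Theorem 1.4.** *Assume (H), let $\mathcal A_n$ be small, and let $b_n>0$ satisfy $w+\lambda/a_n=o(b_n)$.*

*(i) For every real $t$ such that $\Phi(t/b_n)$ is bounded, $\ \mathbb Ee^{it(N_n-\lambda)/b_n}-e^{\Phi(t/b_n)}\to0$.*

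*(ii) Suppose that $b_n^2=\lambda(2\mathbb E_*W-1+p)\to\infty$ and that $\lambda\mathbb E_*[V\min(1,V/b_n)]=o(b_n^2)$, where $V=1+|W|$. Then $(N_n-\lambda)/b_n$ converges in law to $\mathcal N(0,1)$.*

Central limit theorems were proposed as a further direction in [KV26]. Section 5.3 shows that they do not follow from (M) and (C) alone.

For *non-nested* families, those with $\chi=0$, no further condition is needed. They also show that the term $w$ in Theorem 1.3 is optimal.

**Corollary 1.5.** *Assume (H). Let $\mathcal A_n$ be small and non-nested, with $p\to0$ and $\lambda\to\infty$.*

*(i) We have $w\le p+1/e$, and $(N_n-\lambda)/\sqrt{\lambda(1-2w)}$ converges in law to $\mathcal N(0,1)$.*

*(ii) $d_{\rm TV}(N_n,\mathrm{Poisson}(\mathbb EN_n))\to0$ if and only if $w\to0$.*

*(iii) If all trees of $\mathcal A_n$ have the same size, then $d_{\rm TV}(N_n,\mathrm{Poisson}(\mathbb EN_n))\asymp w$.*

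**Application to leaf-height counts.** Let $\mathrm{lh}(t)$ be the distance from the root of $t$ to its nearest leaf. Put $\pi_k=\mathbb P(\mathrm{lh}(\mathcal T)\ge k)$ and $\ell_k=\pi_k-\pi_{k+1}$. Let $\Lambda_n^=$ and $\Lambda_n^\ge$ count the fringe subtrees of $\mathcal T^n$ with leaf-height equal to $k_n$ and at least $k_n$, respectively.

**Theorem 1.6.** *Assume (H). For every sequence $k_n\to\infty$,*
$$d_{\rm TV}\big(\Lambda_n^=,\mathrm{Poisson}(n\ell_{k_n})\big)\to0,\qquad d_{\rm TV}\big(\Lambda_n^\ge,\mathrm{CP}(n\pi_{k_n}(1-\mu_1)^2\mu_1^{j-1})\big)\to0.$$

Here $0^0=1$. Since $\ell_k\sim(1-\mu_1)\pi_k$, the case of bounded $n\ell_{k_n}$ proves the conjectures of [KV26, Section 7.4].

**Strategy of the proofs.** For Theorem 1.2 we thin the marked vertices at random and keep the lowest survivors. They are never nested, so their factorial moments are explicit. The same identity, with a complex parameter, expresses $\mathbb Eu^{N_n}$ as a Fourier integral of the solution of a linear recurrence. One perturbation lemma for this recurrence gives Theorems 1.3 and 1.4.

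**Relation with earlier arguments.** Exact moment formulas for fringe subtree counts are used in [Jan16, CD17, BHJ26]. Our expansion is a version of the cluster method [GJ79], and related generating functions appear in [Wag15]. The variance in Theorem 1.4 is that of [Jan16], without a term that is negligible here. The constant $1/e$ is the analogue of Levenshtein's bound for non-overlapping codes [Lev70]. The last step of Section 6 combines the conditional binomial idea of [CD17] with a standard smoothing argument (see [RR15]).

**Further directions.** We do not claim that (H) is necessary for Theorems 1.3 and 1.4. When $w\not\to0$, our general results give convergence in law only, and the passage to total variation in Theorem 1.6 uses the structure of leaf-height.

## 2 Bienaymé trees, walks and generating functions

We write $A\lesssim B$ for $A=O(B)$, and $(x)_r$ for the falling factorial.

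### 2.1 Counting disjoint fringe subtrees

Let $S_m=X_1+\dots+X_m$ be a random walk with step $X$, and let $\Psi_m(x)=\mathbb P(S_m=x)$. We use two consequences of the cycle lemma [Pit06, Section 6.1]:

- The total size $\zeta_l$ of $l$ independent copies of $\mathcal T$ satisfies $\mathbb P(\zeta_l=m)=\frac lm\Psi_m(-l)$.
- The multiset of outdegrees of $\mathcal T^n$ is distributed as that of $(X_i+1)_{i\le n}$ given $S_n=-1$.

Let $F_n$ be the number of leaves of $\mathcal T^n$. Two vertices are *incomparable* if their fringe subtrees are disjoint.

**Lemma 2.1.** *Let $t_1,\dots,t_r$ have total size $m\le n$, and put $n'=n-m+r$. The expected number of tuples of pairwise incomparable vertices $(v_1,\dots,v_r)$ with $\mathcal T^n_{v_i}=t_i$ for all $i$ is*
$$\frac{\mathbb P(|\mathcal T|=n')}{\mathbb P(|\mathcal T|=n)}\,\frac{\mathbb E(F_{n'})_r}{\mu_0^r}\prod_iP(t_i)=n(n'-1)_{r-1}\frac{\Psi_{n-m}(r-1)}{\Psi_n(-1)}\prod_iP(t_i).$$

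*Proof.* Replacing each $t_i$ by a leaf is a bijection onto trees of size $n'$ with $r$ distinct ordered leaves. It divides the probability of the tree by $\prod_i(P(t_i)/\mu_0)$, which gives the first expression. The second follows from $\mathbb E(F_{n'})_r=(n')_r\,\mu_0^r\,\Psi_{n'-r}(r-1)/\Psi_{n'}(-1)$. ∎

In particular, with $p_j=\mathbb P(\mathcal T\in\mathcal A,|\mathcal T|=j)$ and $r_j=\Psi_{n-j}(0)/\Psi_n(-1)$,
$$\mathbb EN_n=n\sum_{j\le n}p_jr_j.\tag{2.1}$$

Let $\varphi(\theta)=\mathbb Ee^{i\theta X}$ and $\langle f\rangle=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}f(\theta)\,d\theta$. Then $\Psi_m(x)=\langle e^{-ix\theta}\varphi^m\rangle$ whenever $d$ divides $x+m$. For a polynomial $D$ with $D(0)=0$, set
$$y_m=[z^m]\frac1{1-D(z)},\qquad c_n=n[z^n]\log\frac1{1-D(z)}=[z^n]\frac{zD'(z)}{1-D(z)}.$$

**Lemma 2.2.** *Let $\mathcal A$ be finite and $u\in\mathbb C$. For*
$$D(z)=\varphi(\theta)z+e^{-i\theta}\sum_{t\in\mathcal A}P(t)(u-1)u^{N(t)-1}z^{|t|},\tag{2.2}$$
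*we have $\Psi_n(-1)\,\mathbb Eu^{N_n}=\langle e^{i\theta}c_n\rangle$.*

*Proof.* For every tree $t$,
$$u^{N(t)}=\sum_S\prod_{v\in S}(u-1)u^{N(t_v)-1},$$
where $S$ runs over the sets of pairwise incomparable marked vertices. This follows by induction: if the root is marked, the sets avoiding it contribute $u^{N(t)-1}$, and the root alone contributes $(u-1)u^{N(t)-1}$.

Take expectations using Lemma 2.1, and write $\Psi_{n-m}(r-1)=\langle e^{i\theta}e^{-ir\theta}\varphi^{n-m}\rangle$. The result agrees term by term with the expansion of $n[z^n]\sum_kD^k/k$. Indeed, choosing $r$ trees of total size $m$ forces $k=n'$, and $\frac1{n'}\binom{n'}r=(n'-1)_{r-1}/r!$. ∎

### 2.2 Random walk estimates

Put $\gamma=\gamma(\theta)=1-|\varphi(\theta)|$.

**Lemma 2.3.** *Assume (H). There is $\eta\in(0,1)$ such that, uniformly in $|\theta|\le\pi/d$:*

*(a) $\theta^2+|1-\varphi|\lesssim\gamma\lesssim|\theta|$ and $a_n|\theta|\lesssim1+n\gamma$. In particular $\langle(1+n\gamma)^{-2}\rangle\lesssim1/a_n$.*

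*(b) $(n/m)^{1/2}\lesssim a_n/a_m\lesssim(n/m)^{1/(1+\eta)}$ for $1\le m\le n$.*

*(c) $\sup_x\Psi_n(x)\lesssim1/a_n$ for all $n$, and $\Psi_n(-1)\gtrsim1/a_n$ for admissible $n$.*

*(d) For admissible $j\le n/2$, we have $|r_1-1|\lesssim1/a_n$ and $|r_j-r_1|\lesssim j/n$. Moreover, (R) holds.*

*Proof.* Let $U(x)=\mathbb E\min(X^2,x|X|)$ and $g(\theta)=\theta^2U(1/|\theta|)$. By (H), there is $\eta\in(0,1)$ with $\mathbb E[X^2;|X|\le x]\ge\eta U(x)$ for $x\ge1$. The right derivative therefore satisfies $xU'(x)=x\mathbb E[|X|;|X|>x]\le(1-\eta)U(x)$, so
$$U(x)\le U(sx)\le s^{1-\eta}U(x)\qquad(s,x\ge1).$$
Since $a_n^2=nU(a_n)$, this gives (b). It also gives $ng(\theta)\gtrsim(a_n|\theta|)^{1+\eta}$ when $a_n|\theta|\ge1$, and, for large $n$, $ng(\theta)\le a_n|\theta|$ when $a_n|\theta|\le1$.

As $\mathbb EX=0$, we have $|1-\varphi|\le2g$. For $|\theta|\le1$ we also have $\operatorname{Re}(1-\varphi)\ge\eta g/3$. Since $1-|\varphi|^2=2\operatorname{Re}(1-\varphi)-|1-\varphi|^2$, it follows that $\gamma\asymp g$ near $0$, and hence on $[-\pi/d,\pi/d]$ by compactness. As $\theta^2\lesssim g\lesssim|\theta|$, we obtain (a). Fourier inversion gives the upper bound in (c).

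Suppose that $a_n\Psi_n(-1)\to0$ along admissible integers. The bounds on $ng$ show that $S_{\lfloor n/2\rfloor}/a_n$ is tight, and that a subsequential limit has a characteristic function bounded by $\exp(-c|t|^{1+\eta})$ for $|t|\ge1$. This limit has a real-analytic density $f$. By dominated convergence in the inversion formula, $a_n\Psi_n(-1)\to d\int f(x)f(-x)\,dx$ along the subsequence. The integral is positive because the zeros of $f$ are isolated. This contradiction proves (c).

For (d), use (a) and (c) in
$$\Psi_{n-1}(0)-\Psi_n(-1)=\langle\varphi^{n-1}(1-e^{i\theta}\varphi)\rangle,\qquad\Psi_{n-j}(0)-\Psi_{n-1}(0)=\langle\varphi^{n-j}(1-\varphi^{j-1})\rangle,$$
together with $|1-\varphi^j|\lesssim j\gamma$. In the same way, $\Psi_{n-m}(-1)-\Psi_n(-1)=O(m/(na_n))$ for multiples $m\le n/2$ of $d$, which gives (R). ∎

We take $c_0\le4^{-7}$, and small enough that $1/2\le r_j\le2$ for admissible $j\le c_0n$. For small families, (2.1) gives
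$$\mathbb EN_n\asymp\lambda,\qquad\mathbb EN_n=\lambda r_1+O(w)=\lambda+O(w+\lambda/a_n).\tag{2.3}$$
We will often use $p\le w$ and $\lambda/a_n^2\lesssim p$.

### 2.3 A perturbed linear recurrence

**Lemma 2.4.** *Let $D(z)=\sum_{j=1}^Md_jz^j$ with $M\le4^{-7}n$. Put $\rho=D(1)$ and $\varepsilon=\sum_j(j-1)|d_j|$. Let $K\ge1$ and $h\in[1,n]$ satisfy $|\rho|^m\le Ke^{-mh/n}$ for $0\le m\le n$, and suppose that*
$$\delta:=\varepsilon\,(1+n|1-\rho|/h)\le1/(4K).$$
*Then, for $n/2\le m\le n$ and with constants depending only on $K$,*
$$|y_m|\lesssim h^{-6},\qquad|y_m-\rho^m|\lesssim\delta h^{-6},\qquad|c_n-y_n|\lesssim\varepsilon h^{-6}.$$

*Proof.* Work modulo $z^{n+1}$, and let $\|\cdot\|$ be the sum of the moduli of the coefficients. Write $\rho z-D(z)=(1-z)E(z)$, where $\|E\|\le\varepsilon$ and $\deg E<M$. Then
$$1-D=(1-\rho z)(1+H),\qquad H=E(z)\Big(1+\frac{(\rho-1)z}{1-\rho z}\Big),\qquad\|H\|\le2K\delta\le\tfrac12.$$
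Thus $Y=(1-D)^{-1}$ satisfies $\max_{m\le n}|y_m|\le2K$ and $\|Y\|\lesssim n/h$.

We have $zY'=zD'\,Y^2$ and $\|zD'\|\le|\rho|+3\varepsilon\lesssim1$. Comparing coefficients gives, for $2M\le m\le n$,
$$m|y_m|\lesssim\frac nh\max_{m/4\le k\le m}|y_k|.$$
Six iterations yield $|y_m|\lesssim h^{-6}$ for $n/4\le m\le n$.

Next, $Y-(1-\rho z)^{-1}=-HY$. The coefficients of $H$ of index greater than $n/4$ have total modulus $O(\delta e^{-h/8})$. Splitting the convolution at this index proves the second estimate. The third follows from $c_n-y_n=\sum_j(j-1)d_jy_{n-j}$. ∎

## 3 Proof of the limit laws by thinning

*Proof of Theorem 1.2.* Assume (R). Then $\Psi_n(-1)=n\mathbb P(|\mathcal T|=n)=e^{-o(n)}$. Under the unconditioned law, the proportion of steps equal to $-1$ deviates from $\mu_0$ by a fixed amount with exponentially small probability. Hence $F_n/n\to\mu_0$ in probability. For fixed $r$, the expectation in Lemma 2.1 is therefore
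$$(1+o(1))\,n^r\prod_iP(t_i),\qquad\text{uniformly over }t_1,\dots,t_r\in\mathcal A_n.\tag{3.1}$$

Declare each marked vertex of $\mathcal T^n$ *active* with probability $1-u_n$, independently. Let $K_n$ count the active vertices with no active strict descendant, so that $\mathbb P(K_n=0)=\mathbb Eu_n^{N_n}$.

The vertices counted by $K_n$ are pairwise incomparable. Given the tree, incomparable marked vertices $v$ are counted independently, with probabilities $(1-u_n)u_n^{N(\mathcal T^n_v)-1}$. So (3.1) gives $\mathbb E(K_n)_r\sim x_n^r$ for each $r$.

Along a subsequence with $x_n\to x>0$, the variable $K_n$ converges in law to $\mathrm{Poisson}(x)$. If $x_n\to0$, the first two moments give $\mathbb P(K_n\ge1)\sim x_n$. This proves (1.1).

Conversely, taking $u_n\to1$ fast enough in (1.1) gives $\mathbb EN_n\sim\lambda$ for every microscopic family. Marking the one-vertex tree yields $\mathbb EF_n\sim\mu_0n$. Marking all trees of size $m_n+1$ and applying Lemma 2.1 with $r=1$ then gives (R), provided $m_n+1$ is admissible. The finitely many other multiples of $d$ follow by taking quotients. ∎

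By (3.1), microscopic families satisfy (M) when (R) holds.

*Proof of Theorem 1.1.* Let $\mathcal A'$ consist of the marked trees with at most $M_n$ vertices, and let $p'$ and $N_n'$ be the corresponding quantities. We have $\mathbb EN_n'\sim np'$ by (3.1), and $\mathbb E(N_n-N'_n)=o(\lambda)$ and $\mathbb EN'_n\sim\lambda$ by (M). Thus $\mathbb P_*(|\mathcal T|>M_n)\to0$. The two markings agree on all subtrees of a tree of size at most $M_n$, so we may assume that $\mathcal A$ is microscopic. This reduction also shows that (C) implies the conditions in (ii) and (iii).

(i) We have $\sum_jq_j<\infty$. For fixed $u\in[0,1)$, Theorem 1.2 gives $\mathbb Eu^{N_n}\to e^{\Theta(u)}$, where
$$\Theta(u)=(u-1)\sum_{j\ge1}q_ju^{j-1}=\sum_{j\ge1}(q_j-q_{j+1})(u^j-1).$$
Apply the same result to the same marks in trees of size $\epsilon n+O(1)$. It shows that $e^{\epsilon\Theta}$ has nonnegative coefficients for every $\epsilon>0$. Letting $\epsilon\to0$ gives $q_j\ge q_{j+1}$, and (i) follows.

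(ii) Pass to a subsequence along which (i) applies and $\lambda\to\lambda_\infty$. The limit law gives mass $e^{-q_1}$ to $0$, and $\sum_jq_j\le\lambda_\infty$. It is therefore $\mathrm{Poisson}(\lambda_\infty)$ exactly when $q_1=\lambda_\infty$, that is, when $\lambda\mathbb P_*(N(\mathcal T)\ge2)\to0$. On the integers, convergence in law is convergence in total variation.

(iii) With $u_n=e^{-s/\lambda}$ and $s>0$, Theorem 1.2 gives
$$\mathbb Ee^{-sN_n/\lambda}-\exp\big(-s\,\mathbb E_*e^{-sN(\mathcal T)/\lambda}\big)\to0,$$
from which the equivalence follows. ∎

## 4 Proof of the total variation bounds

### 4.1 Estimates on the unit circle

Let $u=e^{i\tau}$ with $|\tau|\le\pi$, and put $G(u)=\mathbb Eu^{N_n}$ and $s=\max(1,\sqrt\lambda)$. For the polynomial (2.2),
$$\rho=\varphi+e^{-i\theta}\beta,\qquad\beta=p(u-1)\mathbb E_*u^{N(\mathcal T)-1},\qquad|\beta|\le p|\tau|,\qquad\varepsilon\le w|\tau|.$$
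Suppose that $w$ is sufficiently small and that, for some constants $c,C>0$ and all $\tau$,
$$|1+\beta|\le1-cp\tau^2+C/n.\tag{4.1}$$
Set $\rho_0=\varphi(1+\beta)$. By Lemma 2.3(a),
$$|\rho-\rho_0|\lesssim p|\tau\theta|\lesssim\sqrt p\,(\gamma+p\tau^2).$$
Since $p\le w$ is small, both $\rho$ and $\rho_0$ satisfy the decay assumption of Lemma 2.4 with
$$h=1+c'(n\gamma+\lambda\tau^2)$$
for a small constant $c'>0$. Moreover,
$$\delta\lesssim w|\tau|\big(1+(n\gamma+\lambda|\tau|)/h\big)\lesssim w.$$

Lemma 2.4 applies. Combined with $|\rho^m-\rho_0^m|\lesssim\lambda|\tau\theta|e^{-h/3}$ and $a_n|\theta|\lesssim h$, it gives for $n/2\le m\le n$
$$|y_m|\lesssim h^{-6},\qquad|c_n-y_n|\lesssim w|\tau|h^{-6},\qquad|y_m-\rho_0^m|\lesssim\Big(w+\frac{\lambda|\tau|}{a_n}\Big)h^{-5}.\tag{4.2}$$
We also record that
$$|\tau|\lesssim\frac{\sqrt h}s,\qquad\frac{\langle h^{-3}\rangle}{\Psi_n(-1)}\lesssim\frac1{1+\lambda\tau^2}.\tag{4.3}$$

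### 4.2 Proof of Theorem 1.3(i)

If $\lambda\le1$, then $w\le c_0\lambda$ is small, and (4.1) follows from $|\beta|\le2/n$. If $\lambda>1$, we may assume that $w+\chi$ is small, since otherwise the bound is trivial. Then (4.1) follows from
$$|\beta-p(u-1)|\le p\chi\tau^2,\qquad|1+p(u-1)|^2=1-p(1-p)|u-1|^2.$$
Put $\hat\lambda=\mathbb EN_n$. We show that $G$ nearly solves the equation $G'=\hat\lambda G$ of the Poisson generating function.

*Step 1: two expansions.* We have $\partial_uc_n=n[z^n]\,\partial_uD/(1-D)$. For $k\ge1$, the derivative of $(u-1)u^{k-1}$ is $1+O((k-1)|\tau|)$. Lemma 2.2 and (4.2) give
$$\Psi_n(-1)G'(u)=\Big\langle n\sum_jp_jy_{n-j}+O(\lambda\chi|\tau|h^{-6})\Big\rangle.$$
The recurrence $y_m=\sum_jd_jy_{m-j}$ gives $y_m=\varphi y_{m-1}+O(p|\tau|h^{-6})$ for $(1-c_0)n\le m\le n$. Hence, for $j\le c_0n$,
$$c_n=\varphi^jy_{n-j}+O\big((jp+w)|\tau|h^{-6}\big).$$
Multiply by $np_jr_je^{i\theta}$, sum over $j$ and integrate. By (2.1), the left side becomes $\Psi_n(-1)\hat\lambda G(u)$. Subtracting, we obtain
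$$\Psi_n(-1)(G'-\hat\lambda G)=n\sum_jp_j\langle k_jy_{n-j}\rangle+O\big(\lambda(w+\chi)|\tau|\langle h^{-6}\rangle\big),\tag{4.4}$$
where $k_j=1-r_je^{i\theta}\varphi^j$.

*Step 2: a cancellation.* The definition of $r_j$ gives $\langle k_j\varphi^{n-j}\rangle=0$. Since $\beta$ does not depend on $\theta$, we may replace $y_{n-j}$ by $y_{n-j}-\rho_0^{n-j}$ in (4.4). By Lemma 2.3,
$$|k_j|\lesssim|r_j-1|+|\theta|+j\gamma\lesssim(1/a_n+j/n)\,h.$$
Now (4.2) and (4.3) yield
$$|G'-\hat\lambda G|\lesssim\frac1{1+\lambda\tau^2}\left[\Big(\frac\lambda{a_n}+w\Big)\Big(w+\frac\lambda{a_ns}\Big)+\frac{\lambda(w+\chi)}s\right].$$
The product inside the bracket is $O(\lambda w/s)$, because $s\lesssim a_n$, $\lambda/a_n^2\lesssim w$ and $w\le\min(1,\lambda)\le\lambda/s$. Consequently,
$$\|G'-\hat\lambda G\|_{L^2(d\tau)}\lesssim\lambda(w+\chi)\,s^{-3/2}.\tag{4.5}$$

*Step 3: Stein's equation.* For $B\subset\mathbb Z_+$, let $f$ be the bounded solution of
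$$\hat\lambda f(y+1)-yf(y)=\mathbf 1_B(y)-\mathrm{Poisson}(\hat\lambda)(B).$$
By [BaHJ92, Lemma 1.1.1], $|f|\lesssim\min(1,\hat\lambda^{-1/2})$ and $|f(y+1)-f(y)|\le1/\hat\lambda$ for $y\ge1$. The equation then gives $|f(y)|\le2/|y-\hat\lambda|$. As $\hat\lambda\asymp\lambda$, we get $\sum_{y\ge1}f(y)^2\lesssim1/s$. Finally,
$$\mathbb P(N_n\in B)-\mathrm{Poisson}(\hat\lambda)(B)=\sum_{y\ge0}f(y+1)\,[u^y](\hat\lambda G-G').$$
By Cauchy–Schwarz, Parseval and (4.5), this is $O(\lambda(w+\chi)/s^2)$, as claimed.

The statement for $\mathrm{Poisson}(\lambda)$ follows from (2.3) and the bound $|a-b|\min(1,a^{-1/2})$ on the distance between Poisson laws of means $a$ and $b$. ∎

### 4.3 Proof of Theorem 1.3(ii)

Let $\beta_0=(u-1)\sum_j\varrho_ju^{j-1}=\sum_j(\varrho_j-\varrho_{j+1})(u^j-1)$. The gcd condition gives $\operatorname{Re}\beta_0\le-c\tau^2$.

Convergence in law and in mean is convergence in the Wasserstein distance of order one. Hence $\beta=p\beta_0+o(p\tau^2)$ uniformly in $\tau$, and (4.1) holds because $p\to0$. Lemma 2.2, (4.2) and (4.3) give
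$$G(u)=(1+\beta)^n+O\Big(\frac{w+\sqrt p}{1+\lambda\tau^2}\Big)=e^{\lambda\beta_0}+\frac{o(1)}{1+\lambda\tau^2}.$$
By Fourier inversion, the point probabilities of the two laws differ by $o(1/s)$, uniformly. The compound Poisson law has variance $\lambda\sum_j(2j-1)\varrho_j=O(s^2)$. Summing over a window of width $Ks$ around its mean bounds the distance by $o(1)+O(K^{-2})$. Let $K\to\infty$. ∎

## 5 Fluctuations

### 5.1 Proof of Theorem 1.4

For real $\tau$, put $\tilde\beta=p(1-e^{-i\tau})\mathbb E_*e^{i\tau W}$ and $x=\lambda|\tau|/a_n$. We claim that, if $\Phi(\tau)$ is bounded and $x+w|\tau|\to0$, then
$$\mathbb Ee^{i\tau(N_n-\lambda)}=e^{\Phi(\tau)}\big(1+n\tilde\beta(r_1-1)\big)+O\big(w|\tau|+x^2+1/n\big).\tag{5.1}$$

Take $u=e^{i\tau}$ in (2.2) and replace $D(z)$ by $D(ze^{-ip\tau})$. This multiplies $c_n$ by $e^{-i\lambda\tau}$. For the new polynomial, $\varepsilon\le w|\tau|$ and
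$$\rho=\rho_0+(e^{-i\theta}-\varphi)\tilde\beta,\qquad\text{where now }\rho_0=\varphi\,(1+\Phi(\tau)/n).$$
We have $n|\rho-\rho_0|\lesssim xa_n|\theta|\lesssim x(1+n\gamma)$. So Lemma 2.4 applies with $h=1+n\gamma/2$, and $\delta\lesssim w|\tau|$ because $n|1-\rho|\lesssim h$. Together with Taylor's formula it gives
$$c_n=\rho_0^n+n\rho_0^{n-1}(e^{-i\theta}-\varphi)\tilde\beta+O\big((w|\tau|+x^2)h^{-6}\big).$$
Multiply by $e^{i\theta}/\Psi_n(-1)$ and integrate. Since $\langle e^{i\theta}\varphi^{n-1}(e^{-i\theta}-\varphi)\rangle=\Psi_{n-1}(0)-\Psi_n(-1)$, we obtain (5.1).

As $|n\tilde\beta(r_1-1)|\lesssim x$, part (i) follows. For (ii), Taylor expansion gives, for $|\tau|\le1$,
$$\Phi(\tau)=-\tfrac12\lambda(2\mathbb E_*W-1+p)\tau^2+O\big(\lambda\tau^2\,\mathbb E_*[V\min(1,|\tau|V)]\big).$$
Thus $\Phi(t/b_n)\to-t^2/2$. ∎

### 5.2 Proof of Corollary 1.5

(i) Let $A(z)=\sum_{t\in\mathcal A}P(t)z^{|t|}$. Code trees by their depth-first sequences of outdegrees minus one. Let $v_m$ be the probability that no block of consecutive terms of $X_1,\dots,X_m$ codes a marked tree.

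A code that starts inside another code ends inside it. Since $\mathcal A$ is non-nested, considering the first term gives $v_m=v_{m-1}-\sum_{j\le m}p_jv_{m-j}$. Thus
$$\sum_mv_mz^m=\frac1{1-z+A(z)}.$$
By Pringsheim's theorem, the radius of convergence $e^\xi\ge1$ of this rational function is a pole. Hence $A(e^\xi)=e^\xi-1$, and in particular $e^\xi\ge1+p$.

Jensen's inequality gives $pe^{\xi w/p}\le e^\xi-1\le\xi e^\xi$, so
$$w\le p+\frac p\xi\log\frac\xi p\le p+\frac1e.$$
The convex function $A(z)-z+1$ is at most $p$ on $[1,e^\xi]$. Evaluating it at $1+p$ gives $\mathbb E_*(1+p)^{|\mathcal T|}\le2$. Hence $W=1-p|\mathcal T|$ has bounded second moment under $\mathbb P_*$. Theorem 1.4(ii) applies with $b_n^2=\lambda(1-2w+p)\asymp\lambda$.

(ii) Sufficiency is Theorem 1.3(i). For necessity, (2.3) gives $\mathbb EN_n=\lambda+o(\sqrt\lambda)$. If $w\not\to0$, then by (i) the two laws have different Gaussian limits along a subsequence.

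(iii) The upper bound is Theorem 1.3(i). Let $k$ be the common size. Then $k\to\infty$ because $p\to0$. Therefore $w=kp\lesssim1/a_k\to0$ and $p=o(w)$.

Take $\tau=\lambda^{-1/2}$ and $u=e^{i\tau}$. Since $W=1-w$, we have
$$\tilde\beta=p(u-1)e^{-i\tau w},\qquad\Phi(\tau)=\lambda(u-1-i\tau)+w+O(p+w\tau).$$
Also $x^2+1/n\lesssim p$, and $\lambda r_1=\mathbb EN_n+O(w)$ by (2.3). So (5.1) gives
$$\mathbb Eu^{N_n}=e^{(u-1)\mathbb EN_n}\,(1+w+o(w)).$$
The exponential has modulus tending to $e^{-1/2}$. Characteristic functions differ by at most twice the total variation distance, which proves the lower bound. ∎

### 5.3 Two counterexamples

Take $\mu_0=\mu_2=1/2$. In both examples, (M) and (C) hold, $p\to0$ and $\lambda\to\infty$.

*Failure of the Poisson approximation.* Let $k\to\infty$ with $k=o(n)$. Mark the trees whose two root branches both have size in $[k,2k)$. This family is microscopic and non-nested, with $p\asymp1/k$ and $w\asymp1$. By Corollary 1.5, the Poisson approximation fails.

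*Failure of the central limit theorem.* Let $k=\lfloor n^{1/4}\rfloor$. Mark a tree $t$ with root branches $t_1,t_2$ if
$$\lfloor|t|/k\rfloor>\lfloor|t_1|/k\rfloor+\lfloor|t_2|/k\rfloor.$$
The difference of the two sides is $0$ or $1$, so $N(t)=\lfloor|t|/k\rfloor$. Thus $N_n$ is deterministic.

By (3.1), a uniform fringe subtree of $\mathcal T^m$ converges in law to $\mathcal T$. Letting $m\to\infty$ with $k$ fixed gives $p=1/k$. Take $M_n=\lfloor n^{2/3}\rfloor$. By (2.1) and Lemma 2.3(c), the expected number of fringe subtrees larger than $M_n$ is $O(n/\sqrt{M_n})=o(\lambda)$, so (M) holds. Condition (C) holds because $M_n=o(\lambda)$.

## 6 Non-fringe patterns and leaf-height counts

### 6.1 A limit theorem for patterns

A *pattern* is a finite plane tree in which some non-root leaves are declared *open*; its other vertices are *closed*. A tree *matches* the pattern if it is obtained by grafting trees onto the open leaves.

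Suppose that $\mathcal A_n$ is the set of trees matching some pattern from a given collection, and that no tree matches two of them. For $\mathcal T\in\mathcal A_n$, let $\mathsf C$ and $\mathsf L$ be the numbers of closed vertices and open leaves of its pattern. Let $\mathsf J\ge1$ be the number of these closed vertices that are marked in $\mathcal T$. Under $\mathbb P_*$ and given the pattern, the grafted trees are independent copies of $\mathcal T$.

**Proposition 6.1.** *Assume (H) and $p\,(\mathbb E_*\mathsf C^2+(\mathbb E_*\mathsf L)^2)\to0$. Suppose that $\mathsf J$ converges in law and in mean to an integrable variable $\mathsf J_\infty$.*

*(i) If $\lambda\to\lambda_\infty<\infty$, then $N_n$ converges to the law with generating function $\exp(\lambda_\infty(u-1)\mathbb Eu^{\mathsf J_\infty-1})$.*

*(ii) If $\lambda\to\infty$, then $(N_n-\lambda)/\sqrt\lambda$ converges in law to $\mathcal N(0,2\mathbb E\mathsf J_\infty-1)$.*

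*Proof.* Put $s=\sqrt\lambda$ and $M=\lfloor c_0n\rfloor$. The hypotheses give $p\to0$ and $s\,\mathbb E_*\mathsf L/a_n\to0$. The cycle lemma and Lemma 2.3 give
$$\mathbb P(\zeta_l=m)\lesssim\frac l{ma_m},\qquad\mathbb P(\zeta_l>m)\lesssim\frac l{a_m},\qquad\mathbb E[\zeta_l\wedge n]\lesssim\frac{ln}{a_n}.\tag{6.1}$$
Lemma 2.3 also gives $r_j\lesssim a_n$ and $\sum_{j\le n}r_j\lesssim n$.

*Step 1: truncation.* By (2.1), the expected number of marked fringe subtrees larger than $M$ is $\lambda\mathbb E_*[r_{|\mathcal T|};M<|\mathcal T|\le n]$. We have $|\mathcal T|=\mathsf C+\zeta_{\mathsf L}$. Splitting according to whether $\mathsf C\le M/2$ bounds this expectation by
$$O\big(\lambda\mathbb E_*\mathsf L/a_n+\lambda a_n\mathbb E_*\mathsf C^2/n^2\big)=o(s)+o(1).$$
With (2.3), this settles the case $\lambda\to0$. From now on $s\gtrsim1$.

Let primes refer to the family of marked trees of size at most $M$. By (6.1),
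$$\mathbb P_*(|\mathcal T|>M)=o(1/s),\qquad\lambda-\lambda'=o(s),\qquad w'\lesssim p\,\mathbb E_*\mathsf C+\lambda\mathbb E_*\mathsf L/a_n=o(s).\tag{6.2}$$
It remains to compute $\Phi'(\tau)$ at $\tau=t/s$ and to apply Theorem 1.4(i) with $b_n=s$.

*Step 2: the grafted forest.* Extend the grafted trees to an infinite i.i.d. forest, with vertices $v_1,v_2,\dots$ in depth-first order. Let $I_i$ be the indicator that $v_i$ is marked for $\mathcal A$, and put
$$B_i=\mathbf 1_{\{i\le\zeta_{\mathsf L}\wedge n\}},\qquad Q=\sum_iB_i(I_i-p).$$
The variable $B_i$ depends only on $\mathsf L$ and the outdegrees before $v_i$, so $\mathbb E_*Q=0$.

For $i<j$, let $O_{ij}$ be the event that $v_i$ is marked and $v_j$ is a closed vertex of its pattern. The variable $B_j(I_i-\mathbf 1_{O_{ij}}-p)$ is unchanged when the fringe subtree at $v_j$ is replaced by any other tree. It is therefore independent of $I_j$, and
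$$\mathbb E_*[B_j(I_i-p)(I_j-p)]=\mathbb E_*[B_j\mathbf 1_{O_{ij}}(I_j-p)]\le\mathbb E_*[B_i\mathbf 1_{O_{ij}}I_j].$$
The sum of the right side over $j>i$ equals $p\,\mathbb E_*B_i\,\mathbb E_*(\mathsf J-1)$. Hence
$$\mathbb E_*Q^2\le p\,(2\mathbb E_*\mathsf J-1)\,\mathbb E_*[\zeta_{\mathsf L}\wedge n]=o(s).\tag{6.3}$$

*Step 3: the exponent.* On $\{|\mathcal T|\le M\}$ we have
$$W'=\mathsf J+Q+(p-p')|\mathcal T|-p\,\mathsf C.$$
By (6.2), the last two terms are $o(1)$ in $L^1(\mathbb P_*)$ on this event. Write
$$e^{i\tau(\mathsf J+Q)}-1=(e^{i\tau\mathsf J}-1)+(e^{i\tau Q}-1)+(e^{i\tau\mathsf J}-1)(e^{i\tau Q}-1).$$
The second term has mean $O(\tau^2\mathbb E_*Q^2)=o(1/s)$. The third has mean $o(1/s)$, since $\mathsf J$ is uniformly integrable and $\tau Q\to0$ in probability. The event $\{|\mathcal T|>M\}$ contributes at most $|\tau|\,\mathbb E_*[\mathsf J+|Q|;|\mathcal T|>M]$, which is $o(1/s)$ by (6.2), (6.3) and Cauchy–Schwarz. Therefore
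$$\mathbb E_*[e^{i\tau W'}-1;|\mathcal T|\le M]=\mathbb E_*[e^{i\tau\mathsf J}-1]+o(1/s).$$
It follows that
$$\Phi'(\tau)=\lambda\big((1-e^{-i\tau})\mathbb E_*e^{i\tau\mathsf J}-i\tau\big)+o(1).$$
For bounded $\lambda$ this gives (i). For $\lambda\to\infty$ it tends to $-t^2(2\mathbb E\mathsf J_\infty-1)/2$, which gives (ii). ∎

### 6.2 Proof of Theorem 1.6

Write $k=k_n$, $g(x)=\sum_{j\ge1}\mu_jx^j$ and $\kappa=\min\{j\ge1:\mu_j>0\}$. The branching property gives $\pi_{k+1}=g(\pi_k)$. Since $\pi_k\to0$, we have $\pi_{k+1}/\pi_k\to\mu_1$ and $\ell_k\asymp\pi_k$. Either $\kappa=1$, or $\mu_1=0$ and $\pi_k$ decays faster than any exponential. In both cases,
$$k^a\kappa^{ak}\pi_k\to0\qquad\text{for every }a>0.\tag{6.4}$$

*Step 1: the patterns.* Condition on $\mathrm{lh}(\mathcal T)\ge k$, and let $Z_i$ be the size of generation $i$. For $1\le m\le k$, the vertices of generation $k-m$ reproduce independently with law $(\mu_j\pi_{m-1}^j/\pi_m)_{j\ge1}$. This law has mean $\kappa+O(\pi_{m-1})$, and its variance is bounded uniformly over $m\ge2$. As $\sum_m\pi_m<\infty$, we get
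$$\mathbb EZ_i\lesssim\kappa^i\quad(i\le k),\qquad\mathbb EZ_i^2\lesssim(i+1)\kappa^{2i}\quad(i<k).$$

For the mark $\{\mathrm{lh}\ge k\}$, close generations $0,\dots,k-1$ and leave generation $k$ open. For the mark $\{\mathrm{lh}=k\}$, also close the vertices of generation $k$, from left to right, up to and including the first leaf, and leave their children open.

The number of additional closed vertices is dominated by a geometric variable, and their expected number of children is at most $1/\mu_0$. Since $\ell_k\asymp\pi_k$, both marks satisfy $\mathbb E_*\mathsf C^2\lesssim k^3\kappa^{2k}$ and $\mathbb E_*\mathsf L\lesssim\kappa^k$. By (6.4), the moment condition of Proposition 6.1 holds.

*Step 2: the clusters.* For $0\le i\le k$, put $R_i=\prod_{m=1}^ig'(\pi_{k-m})$. Then $R_i\to\mu_1^i$ as $k\to\infty$, and $R_i\le g'(\pi_1)^{i-1}$ with $g'(\pi_1)<1$.

Consider the mark $\{\mathrm{lh}\ge k\}$. Sum over the ancestral line of a vertex at depth $i$, noting that the siblings at depth $m$ must have leaf-height at least $k-m$. The expected number of marked vertices at depth $i$ under $\mathbb P_*$ is then $R_i$. Therefore $\mathbb E_*\mathsf J=\sum_{i<k}R_i\to1/(1-\mu_1)$.

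A unary path above a marked tree gives $\mathbb P_*(\mathsf J>i)\ge\mu_1^i$ for $i<k$. Together with the limit of the mean, this shows that $\mathsf J$ converges to the geometric law $((1-\mu_1)\mu_1^{j-1})_{j\ge1}$.

For the mark $\{\mathrm{lh}=k\}$, the path from the marked root to another marked vertex cannot be entirely unary. The same computation gives
$$\mathbb E_*(\mathsf J-1)\le\sum_{i=1}^k(R_i-\mu_1^i)\to0.$$

Pass to a subsequence along which $\lambda$ converges in $[0,\infty]$. If the limit is finite, Proposition 6.1(i) proves the theorem. Otherwise, Proposition 6.1(ii) shows that each count has the same Gaussian limit as its proposed approximation, with variance $1$ or $(1+\mu_1)/(1-\mu_1)$ respectively. It remains to obtain total variation convergence when $\lambda\to\infty$.

*Step 3: a switching.* Fix $b\ge2$ with $\mu_b>0$, and let $\bullet$ denote a leaf. Write $[t',t'']$ for the tree whose root has $b$ branches, the first two being $t'$ and $t''$ and the others leaves. Take $k\ge4$. For $t$ with $\mathrm{lh}(t)=k$, let $t_1$ be its first branch and let $t^-$ be $t$ with $t_1$ replaced by a leaf. Define
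$$f(t)=[\bullet,[\bullet,t]],\qquad f'(t)=[\bullet,[t_1,t^-]].$$
These two maps are injective and have disjoint images. The trees $f(t)$ and $f'(t)$ have the same size and probability, and both have leaf-height $1$. For either mark, $N(f(t))=N(f'(t))+1$.

Let $\mathcal B$ be the union of the two images, so that $\mathbb P(\mathcal T\in\mathcal B)\asymp\pi_k$. Put $m=\lceil\pi_k^{-2/3}\rceil$. Call $t$ *good* if $|t|\le m$ and no fringe subtree of $t$ lies in $\mathcal B$. By (6.1) and a union bound, $\mathcal T$ contains a member of $\mathcal B$ with probability $O(m^{-1/2}+m\pi_k)=O(\pi_k^{1/3})$.

Given $\mathrm{lh}(\mathcal T)\ge k$, members of $\mathcal B$ can only be rooted at depth at least $k-1$. The subtrees at depth $k-1$ are independent copies of $\mathcal T$ conditioned not to be a leaf. Step 1 and (6.1) thus bound the probability that $\mathcal T$ is too large or contains a member of $\mathcal B$ by $O(k\kappa^k\pi_k^{1/3})=o(1)$. The same bound holds given $\mathrm{lh}(\mathcal T)=k$.

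Let $\mathcal B_0=\{f(t),f'(t):t\text{ good}\}$. This family has probability of order $\pi_k$, and its trees have size $O(n^{2/3})$.

It is also non-nested. In every member of $\mathcal B$, the first branch is a leaf and the second has leaf-height $1$ or $2$. This excludes $[\bullet,t]$, $[t_1,t^-]$ and $t^-$, and the other proper fringe subtrees are leaves or subtrees of $t$. By Theorem 1.1(iii), the number $K$ of occurrences of $\mathcal B_0$ in $\mathcal T^n$ is at least $c\lambda$ with probability tending to one, for some $c>0$.

Exchanging $f(t)$ and $f'(t)$ at an occurrence preserves the probability of the tree, the set of occurrences, and all leaf-heights outside that occurrence. Given the orbit of $\mathcal T^n$ under these exchanges, $N_n$ is therefore a constant plus a $\mathrm{Binomial}(K,1/2)$ variable. Hence, uniformly in $j\ge1$,
$$d_{\rm TV}(N_n,N_n+j)\le Cj/\sqrt\lambda+o(1).\tag{6.5}$$

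*Step 4: smoothing.* Let $\tilde N_n$ have the proposed approximating law. It has an independent Poisson summand with mean of order $\lambda$, so it also satisfies (6.5).

Add to $N_n$ and to $\tilde N_n$ an independent uniform variable on $\{1,\dots,\lceil\epsilon\sqrt\lambda\rceil\}$. By (6.5), each law changes by at most $C\epsilon+o(1)$ in total variation. The distribution functions of $N_n$ and $\tilde N_n$ are uniformly close, since they have the same Gaussian limit. So the point probabilities of the smoothed variables differ by $o(\lambda^{-1/2})$, uniformly.

Both smoothed variables are tight around $\lambda$ at scale $\sqrt\lambda$, so their total variation distance tends to $0$. Letting $\epsilon\to0$ completes the proof. ∎
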